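# Hilbert irreducibility and primitive divisors for random iterations in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random sequences of endomorphisms of $\mathbb P^N$ over a number field whose orbits leave hypersurfaces quickly. We prove that almost every orbit satisfies Hilbert's irreducibility theorem and Zsigmondy's theorem, up to the evident algebraic obstructions. No Diophantine conjecture is assumed.

## Introduction

Canonical heights describe the growth of orbits. Kawaguchi [Ka] constructed them for bounded sequences $\mathbf f=(f_i)_{i\ge1}$ of morphisms. If the $f_i$ are endomorphisms of $\mathbb P^N$ of degree $d\ge2$ over a number field $K$, his theorem shows that $x_n=f_n\circ\cdots\circ f_1(x)$ has height $d^n\hat h_{\mathbf f}(x)+O(1)$. The height alone does not answer two basic questions about these points. When does $x_n$ lift to a rational point of a given cover of $\mathbb P^N$? When does the value $P(x_n)$ of a form have a prime factor that divides no earlier value?

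Both questions have been studied for a single morphism. The first is the subject of the arithmetic dynamical Mordell–Lang conjecture of Cahn–Jones–Spear [CJS]. On $\mathbb P^1$ it can be treated with Faltings's theorem ([CJS], [Pa]), but in higher dimension the same approach calls for the Bombieri–Lang conjecture. The second is the dynamical Zsigmondy problem of Ingram–Silverman [IS]. It is known for special targets, such as preperiodic ones [IS], and for critical orbits of $z^d+c$ [Kr]. The general results assume the $abc$ conjecture on $\mathbb P^1$ (Gratton–Nguyen–Tucker [GNT]) and Vojta's conjecture in higher dimension (Silverman [Si3], Matsuzawa [Ma]). For several morphisms, see Healey–Hindes [HH] on Zsigmondy sets in dimension one, and Mello–Yasufuku [MY] on integrality. Bary-Soroker–Garzoni [BG] proved Hilbert irreducibility for random walks on linear groups.

In this paper we answer both questions, unconditionally and in every dimension, for sufficiently random sequences.

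Let $\mathcal G$ be a finite set of endomorphisms of $\mathbb P^N$ of degree $d\geq 2$ over $K$. Let $f_1,f_2,\dots$ be independent random elements of $\mathcal G$, not necessarily identically distributed. We put
$$F_{m,n}=f_n\circ\cdots\circ f_{m+1},\qquad F_n=F_{0,n},\qquad x_n=F_n(x).$$
We say that $\mathbf f$ is *$\rho$-dispersive* if there is a constant $C$ such that
$$\Pr\big(F_{m,m+\ell}(y)\in V\big)\le C\deg(V)\,\rho^{\ell}\tag{0.1}$$
for all $m,\ell\ge0$, all hypersurfaces $V$ over $\overline K$, and all $y\in\mathbb P^N(\overline K)\setminus E$. Here $E\subset\mathbb P^N(K)$ is a fixed set with at most one element such that $g^{-1}(E)=E$ for all $g\in\mathcal G$. Its only purpose is to allow polynomials in one variable. Condition (0.1) involves neither heights nor primes.

After the preliminaries of §1, we show in §2 that dispersive sequences are plentiful.

**Theorem A** (cf. Theorem 2.4). *Let $N\geq1$, $d\ge2$ and $0<\rho<1$. The following sequences are $\rho$-dispersive.*

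1. *Any sequence from a finite set of morphisms of degree $d$, after each term is composed with a random word of a sufficiently large fixed length in generators of $SL_{N+1}(\mathbb Z)$.*
2. *The uniformly random sequence from $g_1,\dots,g_k$, for each large $k$ and a positive proportion of all $k$-tuples of morphisms of degree $d$ with integer coefficients.*
3. *The sequence $\phi(z)+c_i$, where $\phi\in K[z]$ has degree $d$ and the $c_i$ are uniform in $\{1,\dots,H\}$, for all large $H$.*

In Theorems B and C, we assume that $\mathbf f$ is $d^{-\kappa}$-dispersive, where $\kappa$ is a constant depending only on $N$. Their conclusions hold almost surely, for all $x\in\mathbb P^N(K)\setminus E$ at once. Since (0.1) is unchanged by extending $K$, they hold over all finite extensions of $K$ at once.

In §§3–5 we study prime divisors. Let $\lambda_{P,v}$ be the local height of a form $P$ at a place $v$, and let $n_v$ be the usual weight of $v$.

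**Theorem B** (cf. Theorem 5.1). *Let $P$ be a form with no zero in $E$. Suppose that no composition of elements of $\mathcal G$ maps a component of $\{P=0\}$ into $\{P=0\}$. Then $\hat h_{\mathbf f}(x)>0$, and*
$$\sum_{v\text{ primitive for }P(x_n)}n_v\lambda_{P,v}(x_n)=\deg(P)\,d^n\,\hat h_{\mathbf f}(x)+O\big(d^{(1-\eta/2)n}\big)$$
*for large $n$, where $\eta=\eta(N)>0$. In particular $P(x_n)$ has a primitive prime divisor for all but finitely many $n$.*

For example, let $x_n=x_{n-1}^2+c_n$, with $c_n$ uniform in $\{1,\dots,H\}$ and $H$ large. Almost surely, for all $x_0,b\in\mathbb Q$, the numerator of $x_n-b$ has a new prime factor for every large $n$.

Along the way we obtain two estimates. The first is $\lambda_{P,v}(x_n)\le n$ (Theorem 3.2); for a single map of $\mathbb P^1$, Roth's theorem gives $o(d^n)$ [Si1]. The second bounds logarithmic greatest common divisors by $O(d^{(1-\eta)n})$ (Corollary 4.2), whereas Vojta's conjecture leads to bounds of the form $\varepsilon d^n$ ([Si2], [Ma]).

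In §6 we study the distribution of $x_n$ modulo large primes, and in §7 we deduce our main result.

**Theorem C** (cf. Theorem 7.3 and Corollary 7.4). *Let $Y$ be a projective variety over $K$ of dimension at most $N$, and let $\pi:Y\to\mathbb P^N$ be a $K$-morphism. For all but finitely many $n$, the following are equivalent:*

1. *$x_n\in\pi(Y(K))$;*
2. *$F_n=\pi\circ\psi$ for some rational map $\psi:\mathbb P^N\dashrightarrow Y$ over $K$.*

*In particular, if $Y$ is not unirational over $K$, then $x_n\in\pi(Y(K))$ for only finitely many $n$.*

Thus every variety of general type that is generically finite over $\mathbb P^N$ has only finitely many rational points above the orbit. So does every K3 double plane, even if its rational points are Zariski dense.

The proofs compare the orbit with many independent copies of itself. This turns (0.1) into information at primes, without any mixing hypothesis modulo primes. Several ingredients have well-known models.

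- Proposition 2.3 follows the escape from subvarieties used for linear groups [EMO].
- Section 4 plays the role of Ekedahl's sieve [Ek]. Auxiliary forms vanishing on iterated preimages also occur in [IP].
- Lemma 6.1 is a probabilistic form of the determinant method of Heath-Brown [HB2] and Salberger [Sa]. We use it as a larger sieve (cf. [Ga], [Wa], [Zy]).
- The second moment in §7 is modelled on the square sieve [HB1].

Our hypothesis forces $\#\mathcal G\ge d^\kappa$. We therefore do not settle either question for a single morphism.

## 1. Preliminaries

For a place $v$ of $K$, let $|\cdot|_v$ extend a standard absolute value of $\mathbb Q$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]\le1$. A *prime* is a finite place. Unless we say otherwise, a *form* is a nonzero homogeneous polynomial of positive degree in $O_K[X]=O_K[X_0,\dots,X_N]$. For a form $P$ of degree $e$ we set
$$\lambda_{P,v}(y)=\log\frac{\|y\|_v^{e}}{|P(y)|_v}\in\mathbb R\cup\{+\infty\},\qquad \|y\|_v=\max_i|y_i|_v .$$
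This function is bounded below, and it is nonnegative when $v$ is a prime. If $P(y)\ne0$, the product formula gives
$$\sum_vn_v\lambda_{P,v}(y)=e\,h(y).\tag{1.1}$$

The *size* of a polynomial over $O_K$ is the maximum of $2$, its total degree, and the logarithms of the absolute values of all conjugates of its coefficients. We use the same word for elements and tuples. A nonzero $a\in O_K$ of size $\sigma$ has $\ll\sigma$ prime divisors, and $\big|\log|a|_v\big|\ll\sigma$ for every $v$.

Exponents written $O(1)$, and the constants $c_1,c_2,c_3,\eta,A,\kappa$, depend only on $N$. Implied multiplicative constants may depend on $K$, $\mathcal G$, the data in (0.1), the initial point $x$, and any polynomial declared to be fixed. They are uniform in everything else.

We fix $O_K$-coordinates for $x$ and for each $g\in\mathcal G$. These determine coordinates for $F_{m,n}$ and $x_n$. Since the $\ell^1$-norm of polynomials is submultiplicative,
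$$\operatorname{size}(x_n)\ll d^n,\qquad \operatorname{size}(P\circ F_{m,m+\ell})\ll d^\ell\operatorname{size}(P).\tag{1.2}$$
Let $S$ be a finite set of places containing the archimedean ones, the primes dividing the resultant of some $g\in\mathcal G$, and the primes dividing all coordinates of $x$. Then $\|x_n\|_v=1$ for $v\notin S$.

We will use the following two theorems.

**Theorem 1.1** ([Ka, Theorem A]). *For every sequence $\mathbf f$ in $\mathcal G$ and every $x\in\mathbb P^N(K)$, we have $h(x_n)=d^n\hat h_{\mathbf f}(x)+O(1)$. Moreover $\hat h_{\mathbf f}(x)>0$ if and only if $\{x_n\}$ is infinite.*

**Theorem 1.2** (Kaltofen [Kal], Cafure–Matera [CM]). *Let $\Theta\in O_K[T,X]$ be absolutely irreducible, of size at most $\sigma$. For all primes outside a set of cardinality $\ll\sigma^{O(1)}$, the number of zeros of $\Theta$ over the residue field $\mathbb F_q$ is $q^{N+1}\big(1+O(\sigma^{O(1)}q^{-1/2})\big)$.*

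Indeed, Kaltofen's irreducibility forms have degree and logarithmic height polynomial in $\deg\Theta$. One of them takes a nonzero value of size $\ll\sigma^{O(1)}$ at $\Theta$, and $\Theta$ stays absolutely irreducible at every prime not dividing that value. The explicit Lang–Weil estimate of [CM] then applies.

Next we record two elementary lemmas on forms.

**Lemma 1.3.** *Let $P_0,\dots,P_N$ be forms of the same degree and of size at most $\sigma$, with no common zero in $\mathbb P^N(\overline K)$. Then*
$$\min_i\lambda_{P_i,v}(y)\ll\sigma^{N+1}$$
*for all $y\in\mathbb P^N(K)$ and all $v$. The minimum is $0$ at all primes outside a set of cardinality $\ll\sigma^{N+1}$ that does not depend on $y$.*

*Proof.* Put $t=(N+1)\deg P_0$. By Macaulay's theorem, the map $(A_i)\mapsto\sum A_iP_i$ is onto the space of homogeneous polynomials of degree $t$ over $K$. That space has dimension $\ll\sigma^N$. Let $a$ be a nonzero maximal minor of this map. Cramer's rule gives
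$$aX_j^t=\sum_iA_{ij}P_i\qquad(0\le j\le N),$$
where $a$ and the $A_{ij}\in O_K[X]$ have size $\ll\sigma^{N+1}$. Evaluating at $y$ proves both assertions. The exceptional primes are those dividing $a$. ∎

**Lemma 1.4.** *One can attach to each pair $(P,Q)$ of coprime forms a nonzero $a(P,Q)\in O_K$ with the following property. Let $(P_i,Q_i)$, $1\le i\le M$, be such pairs, of size at most $\sigma$. Then each $a_i=a(P_i,Q_i)$ has size $\ll\sigma^{O(1)}$. Moreover there is a form $R$ of size $\ll\sigma^{O(1)}M^{1/2}$ that lies in the ideal $(P_i,Q_i)$ of $O_K[1/a_i][X]$ for every $i$.*

*Proof.* Consider one pair $(P,Q)$, of degrees $e$ and $e'$. After a substitution $X_j\mapsto X_j+b_jX_0$ for $j\ge1$, with integers $0\le b_j\le e$, the coefficient $\alpha$ of $X_0^e$ in $P$ is nonzero. The resultant $U=\operatorname{Res}_{X_0}(P,Q)$ is then a nonzero form of degree $ee'$ in $X_1,\dots,X_N$, and it lies in $(P,Q)$. After a further substitution $X_j\mapsto X_j+b_j'X_1$ for $j\ge2$, with $0\le b'_j\le ee'$, the coefficient $\beta$ of $X_1^{ee'}$ in $U$ is nonzero. All these polynomials have size $\ll\sigma^{O(1)}$. We set $a(P,Q)=\alpha\beta$.

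Put $\delta=\lceil 2\,N!\,\sigma^2M^{1/2}\rceil$. Given a homogeneous $R$ of degree $\delta$, perform the two substitutions and multiply by $(\alpha\beta)^\delta$. Then divide by $P$ with respect to $X_0$, and divide the remainder by $U$ with respect to $X_1$. Each division takes at most $\delta$ steps. Hence the coefficients of the final remainder are linear forms in the coefficients of $R$, with coefficients in $O_K$ of size $\ll\delta\sigma^{O(1)}$.

The remainder has degree $<e$ in $X_0$ and degree $<ee'$ in $X_1$. So it has at most $\sigma^3(\delta+1)^{N-2}$ monomials, and none at all if $N=1$.

The vanishing of all $M$ remainders is therefore a system of at most $M\sigma^3(\delta+1)^{N-2}$ linear equations in $\binom{\delta+N}{N}\ge(\delta+1)^N/N!$ unknowns. There are at least twice as many unknowns as equations. Siegel's lemma gives a nonzero solution over $O_K$ of size $\ll\delta\sigma^{O(1)}$. ∎

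## 2. Dispersive sequences

We begin with two direct consequences of (0.1). In both, $\mathbf f$ is $\rho$-dispersive with $\rho<1$.

**Lemma 2.1.** *Almost surely, for every $x\in\mathbb P^N(K)\setminus E$ and every hypersurface $V$, we have $x_n\in V$ for only finitely many $n$. In particular $\hat h_{\mathbf f}(x)>0$.*

*Proof.* There are countably many pairs $(x,V)$. Apply the Borel–Cantelli lemma to each, and then Theorem 1.1. ∎

**Lemma 2.2.** *Let $P$ be a form of degree $e$, and let $u_0,\dots,u_N$ be independent copies of $F_{m,m+\ell}$.*

1. *The probability that $\{P\circ u_0=0\}$ and $\{P\circ u_1=0\}$ share a component not contained in $E$ is $\ll e^2d^\ell\rho^\ell$.*
2. *If $P$ has no zero in $E$, the probability that $P\circ u_0,\dots,P\circ u_N$ have a common zero is $\ll(ed^\ell)^{N+1}\rho^\ell$.*

*Proof.* For (1), fix $u_0$. On each of the at most $ed^\ell$ components in question, choose a point outside $E$, and apply (0.1) to $u_1$.

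For (2), let $1\le j\le N$ and fix $u_0,\dots,u_{j-1}$. The common zero set of $P\circ u_0,\dots,P\circ u_{j-1}$ is disjoint from $E$. By Bézout's theorem it has at most $(ed^\ell)^j$ components. Choose a point on each. Except with probability $\ll(ed^\ell)^je\rho^\ell$, the form $P\circ u_j$ vanishes at none of these points, and then it lowers the dimension. ∎

The following criterion is stated in terms of the random iteration of subvarieties.

**Proposition 2.3.** *Let $0<\tau<1$. Suppose that $\Pr(F_{m,m+\ell}(W)=W')\le\tau^\ell$ for all $m,\ell$ and all proper irreducible subvarieties $W,W'$ of $\mathbb P^N_{\overline K}$. Then $\mathbf f$ is $\rho$-dispersive, with $E=\emptyset$ and $\rho=d^N\tau^{4^{1-N}}$.*

*Proof.* Put $\rho_e=d^N\tau^{4^{-e}}$. We show by induction on $e\le N-1$ that
$$\Pr(F_{m,m+\ell}(y)\in W)\ll\deg(W)\rho_e^\ell$$
for every irreducible $W$ of dimension at most $e$. The case $e=0$ follows from the hypothesis.

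Let $\dim W=e\ge1$. Put $s=\lceil\ell/2\rceil$ and $z=F_{m,m+\ell-s}(y)$. Let $u$ be the composition of the remaining $s$ maps, and let $u'$ be an independent copy of $u$. By Cauchy–Schwarz,
$$\Pr(u(z)\in W)^2\le\Pr\big(z\in u^{-1}W\cap u'^{-1}W\big).$$
Since $u$ is finite and flat, $u^{-1}W$ has at most $d^{Ns}$ components. They all have dimension $e$, and their total degree is at most $d^{Ns}\deg W$. The probability that $u'$ maps one of them onto $W$ is at most $d^{Ns}\tau^s$.

If this does not happen, then $u^{-1}W\cap u'^{-1}W$ has dimension less than $e$. By Bézout's theorem its components have total degree at most $d^{2Ns}(\deg W)^2$. As $z$ is independent of $(u,u')$, the induction hypothesis gives
$$\Pr(u(z)\in W)^2\ll d^{Ns}\tau^s+d^{2Ns}(\deg W)^2\rho_{e-1}^{\ell-s}\ll(\deg W)^2\rho_e^{2\ell}.\qquad∎$$

**Theorem 2.4.** *Fix $N\geq1$, $d\geq2$ and $0<\rho<1$.*

1. *Let $\Sigma$ be a finite symmetric generating set of $SL_{N+1}(\mathbb Z)$ containing $1$. Let $\gamma_1,\gamma_2,\dots$ be independent products of $t$ independent uniform elements of $\Sigma$. If $t\ge t_0(\Sigma,d,\rho)$, then $(\gamma_i\circ\phi_i)$ is $\rho$-dispersive for every deterministic sequence $(\phi_i)$ from a finite set of morphisms of degree $d$.*
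2. *For each large $k$ there is a set of positive density of $k$-tuples of morphisms of degree $d$ with integer coefficients for which the uniformly random sequence is $\rho$-dispersive.*
3. *Let $\phi\in K[z]$ have degree $d$, and let the $c_i$ be independent and uniform in $\{1,\dots,H\}$. If $H$ is large, then $(\phi+c_i)$ is $\rho$-dispersive.*

*Here $E=\emptyset$ in (1) and (2), and $E=\{\infty\}$ in (3).*

*Proof.* (1) Consider the $\ell^2$-space on the set of proper irreducible subvarieties of $\mathbb P^N_{\overline K}$. The map $W\mapsto\phi_i(W)$ is at most $d^N$-to-one, so pushing forward by it has norm at most $d^{N/2}$.

Averaging over $\Sigma$ has norm $\lambda<1$. For $N\ge2$ this follows from property (T), because the Zariski dense group $SL_{N+1}(\mathbb Z)$ has no finite orbit on this set. For $N=1$, the stabilizers of points are solvable. The representation is therefore weakly contained in the regular one, and Kesten's theorem applies. See [BHV] for these facts.

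Hence Proposition 2.3 applies with $\tau=d^{N/2}\lambda^t$, which tends to $0$ as $t$ grows.

(2) Put $b=\lceil k^{1/N}\rceil$, and choose distinct points $a_1,\dots,a_k\in\{1\}\times\{1,\dots,b\}^N$. Choose general integral forms $G_{ij}$ of degree $d$, for $1\le i\le k$ and $0\le j\le N$. Then choose a prime $p>b$ such that, modulo $p$:

- no $N+1$ of the $G_{ij}$ have a common zero;
- $G_{i0}(a_{i'})\ne0$ for all $i,i'$.

Define morphisms
$$g_i=(G_{i0}:\ a_{i1}G_{i0}+pG_{i1}:\ \cdots:\ a_{iN}G_{i0}+pG_{iN}).$$
Every tuple congruent to $(g_i)$ modulo $p^2$ has the same shape, with the same $G_{ij}$ modulo $p$. These tuples have positive density, so it suffices to treat $(g_i)$.

Fix a place of $\overline{\mathbb Q}$ above $p$. Given a form $P$ of degree $e$ over $\overline{\mathbb Q}$, scale it so that its reduction $\overline P$ is defined and nonzero. Let $m_i(P)$ be the multiplicity of $\overline P$ at $a_i$. Expanding $P$ in $X_0$ and the $X_j-a_{ij}X_0$ gives
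$$P\circ g_i=\sum_\alpha c_\alpha\,p^{|\alpha|}\,G_{i0}^{e-|\alpha|}G_{i1}^{\alpha_1}\cdots G_{iN}^{\alpha_N}.$$
All $c_\alpha$ are integral, and some $c_\alpha$ with $|\alpha|=m_i(P)$ is a unit. So the largest of the coefficients $c_\alpha p^{|\alpha|}$ all have $|\alpha|\le m_i(P)$. The reductions of $G_{i0},\dots,G_{iN}$ are algebraically independent. It follows that $\overline{P\circ g_i}$ is a power of $\overline{G_{i0}}$ times a nonzero homogeneous polynomial of degree $d\,m_i(P)$.

The multiplicities of a nonzero polynomial of degree $D$ on $\{1,\dots,b\}^N$ sum to at most $Db^{N-1}$ [DKSS]. Hence
$$\frac1k\sum_{j=1}^km_j(P\circ g_i)\le\theta\,m_i(P),\qquad\theta=\frac{d\,b^{N-1}}k .$$
For a random word $i_1,\dots,i_\ell$ and $1\le t\le\ell$, the integer
$$\mu_t=m_{i_t}(P\circ g_{i_\ell}\circ\cdots\circ g_{i_{t+1}})$$
therefore has expectation at most $e\theta^{\ell-t}$.

If $G_{i0}$ does not vanish at the reduction of a point $z$, then $g_i(z)$ reduces to $a_i$. For a given $z$ this holds for all but at most $N$ indices $i$. Once it holds at one step of the iteration, it holds at all later steps. So $g_{i_t}\circ\cdots\circ g_{i_1}(y)$ reduces to $a_{i_t}$, except with probability at most $(N/k)^t$. When it does, $P(g_{i_\ell}\circ\cdots\circ g_{i_1}(y))=0$ forces $\mu_t\ge1$. Thus
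$$\Pr\big(P(g_{i_\ell}\circ\cdots\circ g_{i_1}(y))=0\big)\le(N/k)^t+e\theta^{\ell-t}.$$
Take $t=\lceil\ell/2\rceil$. Both $N/k$ and $\theta$ tend to $0$ as $k\to\infty$.

(3) Embed $\overline K$ in $\mathbb C$, and let $z_0,z_1,\dots$ be a random orbit in $\mathbb C$. Given the past, the probability that $|z_j|<H^{3/4}$ is at most $3H^{-1/4}$. For large $H$, if $|z_j|\ge H^{3/4}$, then all later terms have modulus at least $H^{5/4}$. So $|z_t|\ge H^{5/4}$, except with probability at most $(3H^{-1/4})^{t-1}$. Fix such a $z_t$.

Divide the plane into $8d$ equal sectors. Suppose $z,z'$ lie in one sector and have modulus at least $H^{5/4}$. The arguments of the terms of $\sum_iz^iz'^{\,d-1-i}$ then lie in an interval of length less than $\pi/4$. For large $H$ this gives
$$|\phi(z)-\phi(z')|\ge2H|z-z'|.$$
Now consider two different continuations of $z_t$ that visit the same sequence of sectors. When they first differ, their distance is at least $1$. By the last inequality it remains at least $1$. Hence at most $(8d)^{\ell-t}$ of the $H^{\ell-t}$ continuations end at a given point. Taking $t=\lceil\ell/2\rceil$ and $H$ large finishes the proof. ∎

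## 3. Local heights

From now on $\mathbf f$ is $\rho$-dispersive with $\rho=d^{-\kappa}$. We will increase $\kappa=\kappa(N)$ finitely many times. We fix $x\in\mathbb P^N(K)\setminus E$. Points, forms and covers form countable sets, so an almost sure statement proved for each of them holds for all of them at once.

**Lemma 3.1.** *There is a constant $C_1$ with the following property. Let $P$ be a form of size at most $\sigma$ with no zero in $E$. For all $y\in\mathbb P^N(K)$, all places $v$, and all $m,\ell$,*
$$\Pr\Big(\lambda_{P,v}(F_{m,m+\ell}(y))>C_1(\sigma d^\ell)^{N+1}\Big)\ll\sigma d^\ell\rho^{\ell/(N+1)} .$$

*Proof.* Take independent copies $u_0,\dots,u_N$ of $F_{m,m+\ell}$. Their sizes are $\ll d^\ell$, so
$$\lambda_{P,v}(u_i(y))\le\lambda_{P\circ u_i,v}(y)+O(\sigma d^\ell).$$
Let $C_1$ be large. By (1.2) and Lemma 1.3, the event in question can occur for all the $u_i$ only if the forms $P\circ u_i$ have a common zero. By Lemma 2.2(2), the $(N+1)$-st power of its probability is $\ll(\sigma d^\ell)^{N+1}\rho^\ell$. ∎

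**Theorem 3.2.** *Fix a place $v$ and a form $P$ with no zero in $E$. Almost surely, $\lambda_{P,v}(x_n)\le n$ for all large $n$.*

*Proof.* Put $\ell=\lfloor(\log_dn)/(N+2)\rfloor$. Condition on $x_{n-\ell}$ and apply Lemma 3.1. The threshold in that lemma is $o(n)$. For large $\kappa$ it is exceeded with probability $\ll n^{-2}$. Now use the Borel–Cantelli lemma. ∎

## 4. Common divisors

In this section and the next, we use the notation
$$B=d^n,\qquad\ell=\lfloor\eta n\rfloor,\qquad L=d^\ell .$$
The constant $\eta\in(0,1/4)$ is chosen in the next proof, and $\kappa$ is chosen after $\eta$. Thus $\rho^{\ell}$ can be made $\ll B^{-c}$ for any prescribed $c=c(N)$.

**Proposition 4.1.** *Let $n-\ell\le j\le n$. Let $P,Q$ be coprime forms of size at most $L^2$, neither of which has a zero in $E$. Let $\mathcal T$ be the set of primes outside $S$ that divide both $P(x_j)$ and $Q(x_j)$. With probability $1-O(1/L)$,*
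$$\sum_{v\in\mathcal T}n_v\lambda_{Q,v}(x_j)\ll B/L .$$

*Proof.* Put $y=x_{j-\ell}$ and $u_1=F_{j-\ell,j}$, so that $x_j=u_1(y)$. Let $u_2,u_3,\dots$ be further copies of $u_1$, independent of each other and of $\mathbf f$. The forms $P_i=P\circ u_i$ and $Q_i=Q\circ u_i$ have size $\ll L^3$. They are coprime because $u_i$ is finite.

Put $a_i=a(P_i,Q_i)$. Let $\mathcal T_i$ be the set of primes outside $S$ that divide $P_i(y)$ and $Q_i(y)$ but not $a_i$.

By Lemma 1.4 there is a positive integer $c_1$ with the following properties. Each $a_i$ has size $\ll L^{c_1}$. For each $M$ there is a form $R$ of size $\ll L^{c_1}M^{1/2}$, depending only on $u_1,\dots,u_M$, such that every prime of $\mathcal T_1\cup\dots\cup\mathcal T_M$ divides $R(y)$.

The value $R(y)$ has size $\ll L^{c_1}M^{1/2}B$. So for a suitable constant $C_2$, the event
$$\mathcal A_M:\qquad\#(\mathcal T_1\cup\dots\cup\mathcal T_M)\le C_2L^{c_1}M^{1/2}B$$
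holds whenever $R(y)\ne0$. Now $R$ is independent of $y$, and $j-\ell\ge n/2$. Hence (0.1) gives
$$\Pr(\text{not }\mathcal A_M)\ll L^{c_1}M^{1/2}\rho^{n/2}.$$
For large $\kappa$ this is $O(1/L)$ whenever $M\le B^4$. Note that $\mathcal A_M$ is symmetric in $u_1,\dots,u_M$. Put $c_2=4(N+1)$.

**Step 1.** We bound the number of primes in $\mathcal T$.

Take $M=L^{2(c_1+c_2+2)}$, and choose $\eta$ so small that
$$M^{N+1}L^{3(N+1)}\le BL^{-c_2-2}.\tag{4.1}$$
Let $\mathcal A'$ be the event that no $N+1$ of $P_1,\dots,P_M$ have a common zero. By Lemma 2.2(2), it fails with probability $\ll B\rho^\ell\ll1/L$.

On $\mathcal A'$, Lemma 1.3 shows that only $\ll M^{N+1}L^{3(N+1)}$ primes belong to more than $N$ of the sets $\mathcal T_i$. On $\mathcal A_M\cap\mathcal A'$ we therefore have
$$\frac1M\sum_{i=1}^M\#\mathcal T_i\ll L^{c_1}M^{-1/2}B+M^{N+1}L^{3(N+1)}\ll BL^{-c_2-2}.$$
By symmetry, the expectation of $\#\mathcal T_1$ on this event obeys the same bound. Markov's inequality gives $\#\mathcal T_1\le BL^{-c_2-1}$ with probability $1-O(1/L)$. The remaining primes of $\mathcal T$ divide $a_1$, so there are $\ll L^{c_1}$ of them. By (4.1), with probability $1-O(1/L)$,
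$$\#\mathcal T\ll BL^{-c_2-1}.\tag{4.2}$$

**Step 2.** We show that, with probability $1-O(1/L)$,
$$\lambda_{Q,v}(x_j)\ll L^{c_2}\quad\text{for all }v\in\mathcal T.\tag{4.3}$$

Lemma 3.1 does not apply directly, because $\mathcal T_1$ depends on $u_1$. We remove this dependence by taking $M=B^4$.

On $\mathcal A_M$, at most $C_2L^{c_1}B^3$ of the $M$ sets $\mathcal T_i$ contain a prime that lies in none of the others. Put $\mathcal U=\mathcal T_2\cup\dots\cup\mathcal T_M$. By symmetry and (4.1), with probability $1-O(1/L)$ we have
$$\mathcal T_1\subset\mathcal U\qquad\text{and}\qquad\#\mathcal U\le C_2B^4 .$$
Condition on $y,u_2,\dots,u_M$, which determine $\mathcal U$, and suppose $\#\mathcal U\le C_2B^4$. Apply Lemma 3.1 to $Q$ and $u_1$ at each $v\in\mathcal U$. The bound in (4.3) then holds throughout $\mathcal U$, except with probability $\ll B^4L^3\rho^{\ell/(N+1)}\ll1/L$.

It remains to treat the primes outside $S$ that divide $a_1$. For these, condition on $u_1$ and $x_{j-2\ell}$. We have $\lambda_{Q,v}(x_j)=\lambda_{Q_1,v}(y)$, and $Q_1$ has size $\ll L^3$ and no zero in $E$. Apply Lemma 3.1 to $Q_1$ and $F_{j-2\ell,j-\ell}$. The bound in (4.3) holds at all these primes, except with probability $\ll L^{c_1+4}\rho^{\ell/(N+1)}\ll1/L$.

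This proves (4.3). Together with (4.2), it gives the proposition. ∎

**Corollary 4.2.** *Fix coprime forms $P,Q$, neither of which has a zero in $E$. Almost surely, for large $n$,*
$$\sum_vn_v\min\{\lambda_{P,v}(x_n),\lambda_{Q,v}(x_n)\}\ll d^{(1-\eta)n}.$$

*Proof.* Use Theorem 3.2 for $v\in S$. For the other places, use Proposition 4.1 with $j=n$ and the Borel–Cantelli lemma. ∎

## 5. Primitive divisors

Fix a form $P$ of degree $e$ with no zero in $E$. A prime $v$ is *primitive* for $P(x_n)$ if $\lambda_{P,v}(x_n)>0$, while $\lambda_{P,v}(x_j)=0$ for every $j<n$ with $P(x_j)\ne0$.

We call $n$ *degenerate* if $P$ and $P\circ F_{j,n}$ have a common factor for some $j<n$. Under the hypothesis of Theorem B, no $n$ is degenerate.

**Theorem 5.1.** *Almost surely $\hat h_{\mathbf f}(x)>0$, and for all large nondegenerate $n$,*
$$\sum_{v\text{ primitive for }P(x_n)}n_v\lambda_{P,v}(x_n)=e\,d^n\,\hat h_{\mathbf f}(x)+O\big(d^{(1-\eta/2)n}\big).$$

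*Proof.* By Lemma 2.1, almost surely $\hat h_{\mathbf f}(x)>0$ and $P(x_n)\ne0$ for large $n$. By (1.1) and Theorem 1.1, the sum over all places is $e\,d^n\hat h_{\mathbf f}(x)+O(1)$. By Theorem 3.2, the places of $S$ contribute $O(n)$. It remains to bound the contribution of the primes outside $S$ that divide an earlier nonzero term.

First let $\mathcal U$ be the set of primes dividing a nonzero $P(x_j)$ with $j\le n-\ell$. By (1.2), $\#\mathcal U\ll B/L$. Put $\ell'=\lfloor\ell/(2N+2)\rfloor$ and condition on $f_1,\dots,f_{n-\ell'}$, which determine $\mathcal U$. Lemma 3.1 shows that $\lambda_{P,v}(x_n)\ll L^{1/2}$ for all $v\in\mathcal U$, except with probability
$$\ll B\,d^{\ell'}\rho^{\ell'/(N+1)}.$$
For large $\kappa$ this probability is $O(1/L)$. Outside this event, $\mathcal U$ contributes $\ll BL^{-1/2}$.

Next let $n-\ell<j<n$. Condition on $F_{j,n}$, which is independent of $f_1,\dots,f_j$, and put $Q=P\circ F_{j,n}$. For large $n$ this form has size at most $L^2$. It has no zero in $E$, and
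$$\lambda_{P,v}(x_n)=\lambda_{Q,v}(x_j)\qquad(v\notin S).$$
If $P$ and $Q$ are coprime, Proposition 4.1 applies. It shows that the primes outside $S$ dividing $P(x_j)$ contribute $\ll B/L$, except with probability $O(1/L)$.

Thus, outside an event of probability $O(n/L)$, either $n$ is degenerate or the nonprimitive primes outside $S$ contribute
$$\ll BL^{-1/2}+\ell B/L\ll BL^{-1/2}.$$
These probabilities are summable in $n$, and the theorem follows. ∎

## 6. Distribution modulo large primes

In this section $B\ge2$, and $Z\ge B$ is a large integer. Let $\mathcal P$ be the set of primes of $K$ with norm in $[Z,2Z]$. By the prime ideal theorem, $\#\mathcal P\asymp Z/\log Z$. We write $\operatorname{avg}$ for an average over primes in $\mathcal P$.

Let $y$ be a random point of $\mathbb P^N(K)$ taking finitely many values. We assume that it is given by coordinates in $O_K$ of size $\ll B$, which are not all divisible by any prime of $\mathcal P$. Let $\mu_{\mathfrak p}(y)$ be the mass that the law of $y$ gives to the residue class of $y$ in $\mathbb P^N(\mathbb F_{\mathfrak p})$.

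**Lemma 6.1.** *Suppose that $\Pr(y\in V)\le Z^{-N-2}\deg V$ for every hypersurface $V$. Then for all $\Lambda\ge1$,*
$$\operatorname*{avg}_{\mathfrak p}\Pr\big(\mu_{\mathfrak p}(y)>\Lambda Z^{-N}\big)\ll B\Lambda^{-1/N}.$$

*Proof.* Put $M=\binom{Z+N}N\asymp Z^N$. Take independent copies $y_1,\dots,y_M$ of $y$. Let $D$ be the determinant of the values of the $M$ monomials of degree $Z$ at these points. It has size $\ll MZB$.

Given $y_1,\dots,y_{i-1}$, choose a form of degree $Z$ vanishing at them. If the $i$-th row depends linearly on the earlier rows, this form also vanishes at $y_i$. Hence
$$\Pr(D=0)\le MZ^{-N-1}\ll1/Z.$$

Suppose that $m$ of the points have the same reduction modulo $\mathfrak p$. Scale them by $\mathfrak p$-adic units so that they lie in a standard affine chart. Take affine coordinates $t$ centred at one of them, so that $t\equiv0$ modulo $\mathfrak p$ at all $m$ points. Every $m\times m$ minor formed from their rows is then a $\mathfrak p$-integral combination of determinants $\det(t^{\alpha_j}(y_i))$, with distinct $\alpha_1,\dots,\alpha_m\in\mathbb N^N$. Each of these has order at least
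$$\sum_j|\alpha_j|\gg m(m-1)^{1/N}.$$

Let $m_{i,\mathfrak p}$ be the number of $j\ne i$ such that $y_j$ and $y_i$ have the same reduction. Laplace expansion along the residue classes gives
$$\operatorname{ord}_{\mathfrak p}D\gg\sum_im_{i,\mathfrak p}^{1/N}.$$
If $D\ne0$, comparison with the size of $D$ shows that the average of $m_{i,\mathfrak p}^{1/N}$ over $i$ and $\mathfrak p$ is $\ll B$. If $D=0$, this average is at most $M^{1/N}\ll Z$. Therefore
$$\operatorname*{avg}_{\mathfrak p}\mathbb E\,m_{1,\mathfrak p}^{1/N}\ll B.$$

Given $y_1$, the variable $m_{1,\mathfrak p}$ is binomial with mean $(M-1)\mu_{\mathfrak p}(y_1)$. If $\mu_{\mathfrak p}(y_1)>\Lambda Z^{-N}$, this mean is $\gg\Lambda$. By the Paley–Zygmund inequality, the conditional expectation of $m_{1,\mathfrak p}^{1/N}$ is then $\gg\Lambda^{1/N}$. The lemma follows. ∎

The hypothesis of Lemma 6.1 survives conditioning on an event that is not too unlikely. This allows us to treat two primes at once.

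**Proposition 6.2.** *Suppose that $\Pr(y\in V)\le Z^{-2N-3}\deg V$ for every hypersurface $V$. For $\mathfrak p,\mathfrak q\in\mathcal P$, let $\Xi_{\mathfrak p,\mathfrak q}$ be a function on $\mathbb P^N(\mathbb F_{\mathfrak p})\times\mathbb P^N(\mathbb F_{\mathfrak q})$ with $|\Xi_{\mathfrak p,\mathfrak q}|\ll1$. Then*
$$\operatorname*{avg}_{\mathfrak p,\mathfrak q}\mathbb E\,|\Xi_{\mathfrak p,\mathfrak q}(y,y)|\ll B^{-1}+B^{2N}\Big(\operatorname*{avg}_{\mathfrak p,\mathfrak q}\|\Xi_{\mathfrak p,\mathfrak q}\|_2^2\Big)^{1/2},$$
*where the norm is taken with respect to the uniform probability measure.*

*Proof.* Put $\Lambda=B^{2N}$. For each pair $(\mathfrak p,\mathfrak q)$ we discard the following outcomes.

- Those with $\mu_{\mathfrak p}(y)>\Lambda Z^{-N}$. By Lemma 6.1 their average probability is $\ll1/B$.
- Those with $\mu_{\mathfrak p}(y)<Z^{-N-1}$. There are $\ll Z^N$ residue classes, so their probability is $\ll1/Z$.
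- Among the rest, those whose class modulo $\mathfrak q$ has conditional probability greater than $\Lambda Z^{-N}$, given the class modulo $\mathfrak p$.

Conditioned on a class modulo $\mathfrak p$ of mass at least $Z^{-N-1}$, the point $y$ satisfies the hypothesis of Lemma 6.1. So outcomes of the third kind also have probability $\ll1/B$ on average over $\mathfrak q$.

For each remaining outcome, the pair of residue classes has probability at most $\Lambda^2Z^{-2N}$. The remaining outcomes therefore contribute $\ll\Lambda^2\|\Xi_{\mathfrak p,\mathfrak q}\|_2^2$ to the expectation of $|\Xi_{\mathfrak p,\mathfrak q}(y,y)|^2$. We conclude by Cauchy–Schwarz. ∎

## 7. Hilbert irreducibility

By a *cover* of degree $r$ and weight $e\ge1$ we mean a polynomial
$$\Theta=T^r+\Theta_1T^{r-1}+\dots+\Theta_r\in O_K[T,X]$$
with nonzero discriminant in $T$, in which each $\Theta_i$ is zero or a form of degree $ie$. Monic factors of a cover are covers. For an endomorphism $u$, so is $\Theta^u=\Theta(T,u(X))$.

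For $z\in\mathbb P^N(\mathbb F_{\mathfrak p})$, let $\nu_{\Theta,\mathfrak p}(z)$ be the number of roots of $\Theta(T,z)$ in $\mathbb F_{\mathfrak p}$. This does not depend on the coordinates of $z$.

Let $\mathcal L(\Theta)$ be the splitting field of $\Theta(T,1,X_1,\dots,X_N)$ over $\overline K(\mathbb P^N)$. It is unramified away from the zeros of the discriminant of $\Theta$. The cover $\Theta$ is absolutely irreducible if and only if the Galois group of $\mathcal L(\Theta)$ is transitive on the roots.

**Lemma 7.1.** *Two finite Galois extensions of $\overline K(\mathbb P^N)$ are linearly disjoint if every common component of their branch divisors lies in $E$.*

*Proof.* Their intersection is unramified along every prime divisor not contained in $E$. By purity of the branch locus, it defines an étale cover of $\mathbb P^N$, or of $\mathbb A^1$ if $N=1$ and $E\ne\emptyset$. Both are simply connected. ∎

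In the rest of this section $n$ is large, and we put
$$B=d^n,\qquad\ell=\lfloor n/3\rfloor,\qquad y=x_{n-2\ell},\qquad u=F_{n-2\ell,n-\ell},\qquad w=F_{n-\ell,n}.$$
The random variables $y,u,w$ are independent. We use §6 with $Z=B^A$, where the integer $A\geq2$ is chosen in the next proof.

**Proposition 7.2.** *Fix $r$. Let $\Theta$ be a cover of degree at most $r$ and size at most $B$. Let $I(u)=1$ if $\Theta^u$ is absolutely irreducible, and $I(u)=0$ otherwise. Then*
$$\mathbb E\Big[I(u)\Big(\operatorname*{avg}_{\mathfrak p}\nu_{\Theta,\mathfrak p}(x_{n-\ell})-1\Big)^2\Big]\ll_r B^{-1}.$$

*Proof.* We may assume that $\Theta$ has degree at least $2$. Put
$$\psi^u_{\mathfrak p}(z)=I(u)\big(\nu_{\Theta^u,\mathfrak p}(z)-1\big),\qquad\Xi_{\mathfrak p,\mathfrak q}(z,z')=\mathbb E_u\big[\psi_{\mathfrak p}^u(z)\psi^u_{\mathfrak q}(z')\big].$$
The quantity to be estimated is $\operatorname{avg}_{\mathfrak p,\mathfrak q}\mathbb E\,\Xi_{\mathfrak p,\mathfrak q}(y,y)$. If $u'$ is an independent copy of $u$, then
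$$\operatorname*{avg}_{\mathfrak p,\mathfrak q}\|\Xi_{\mathfrak p,\mathfrak q}\|_2^2=\mathbb E_{u,u'}\Big(\operatorname*{avg}_{\mathfrak p}\langle\psi^u_{\mathfrak p},\psi^{u'}_{\mathfrak p}\rangle\Big)^2.\tag{7.1}$$

Apply Lemma 2.2(1) to the discriminant of $\Theta$, and then Lemma 7.1. Except with probability $\ll B^3\rho^\ell$, the fields $\mathcal L(\Theta^u)$ and $\mathcal L(\Theta^{u'})$ are linearly disjoint. Suppose that they are. We may also suppose $I(u)=I(u')=1$, since otherwise the inner products vanish.

Let $\theta_i$ and $\theta_j'$ be the roots of $\Theta^u$ and $\Theta^{u'}$. Choose an integer $1\le a\le r^4$ such that the elements $\theta_i+a\theta_j'$ are distinct. Then
$$\Theta^*=\prod_{i,j}(T-\theta_i-a\theta_j')$$
is a cover of size $\ll B^2$. By linear disjointness it is absolutely irreducible.

Wherever the discriminant of $\Theta^*$ does not vanish modulo $\mathfrak p$, Frobenius fixes $\theta_i+a\theta_j'$ if and only if it fixes both $\theta_i$ and $\theta'_j$. At such points,
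$$\nu_{\Theta^*,\mathfrak p}=\nu_{\Theta^u,\mathfrak p}\,\nu_{\Theta^{u'},\mathfrak p}.$$
For all but $\ll B^2$ primes, that discriminant vanishes at a proportion $\ll B^2/Z$ of the points of $\mathbb P^N(\mathbb F_{\mathfrak p})$.

Now apply Theorem 1.2 to $\Theta^u$, $\Theta^{u'}$ and $\Theta^*$. Outside $\ll B^{O(1)}$ primes, each of the three counting functions has mean $1+O(B^{O(1)}Z^{-1/2})$. Since $\#\mathcal P\gg Z^{1/2}$, we get
$$\operatorname*{avg}_{\mathfrak p}\big|\langle\psi^u_{\mathfrak p},\psi^{u'}_{\mathfrak p}\rangle\big|\ll B^{c_3}Z^{-1/2},$$
where the positive integer $c_3$ depends neither on $r$ nor on $A$.

Take $A=2c_3+4N+2$. For large $\kappa$, (7.1) is then $\ll B^{-4N-2}$. Also, since $n-2\ell\ge n/3$, condition (0.1) gives the hypothesis of Proposition 6.2 for large $\kappa$. That proposition completes the proof. ∎

**Theorem 7.3.** *Fix a cover $\Phi$. Almost surely, for all large $n$: if $\Phi(T,x_n)$ has a root in $K$, then $\Phi(T,F_n(X))$ has a root in $K[X]$.*

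*Proof.* Let $r$ be the degree of $\Phi$, which we may assume is at least $2$. Let $\Delta$ be its discriminant. Consider the event
$$\mathcal E_n:\qquad\Phi(T,x_n)\text{ has a root in }K,\ \text{ and }\Phi^w\text{ has no root in }K[X].$$
A root of $\Phi^w$ in $K[X]$ gives one of $\Phi^{F_n}$. By the Borel–Cantelli lemma, it therefore suffices to show that $\Pr(\mathcal E_n)\ll1/B$.

**Step 1.** *With probability $1-O(\rho^\ell)$, the fields $\mathcal L(\Phi^{w\circ u})$ and $\mathcal L(\Phi^w)$ have the same degree over $\overline K(\mathbb P^N)$.*

Suppose that the degree drops on passing from $F_{j,n}$ to $F_{j,n}\circ f_j$. Then $\mathcal L(\Phi^{F_{j,n}})$ is not linearly disjoint from the Galois closure of the extension defined by $f_j$. By Lemma 7.1, the form $\Delta\circ F_{j,n}$ vanishes on some component $W\not\subset E$ of the branch divisor of $f_j$.

As $\mathcal G$ is finite, there are finitely many possible $W$. Fix a point outside $E$ on each of them. By (0.1), the drop has probability $\ll\rho^{n-j}$. Summing over $j\le n-\ell$ proves the claim.

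When the degrees are equal, the Galois groups agree. Every absolutely irreducible cover that splits in $\mathcal L(\Phi^w)$ then stays absolutely irreducible after substituting $u$.

**Step 2.** *There is a number field $K'$, independent of $n$ and $w$, that contains the field of constants $K_w$ of the splitting field of $\Phi^w$ over $K(X)$.*

We have $[K_w:K]\le r!$. Let $v\notin S$ be a prime modulo which $\Delta$ is nonzero. The reduction of $w$ is surjective, so $\Delta\circ w$ is also nonzero modulo $v$. Hence the Gauss valuation of $K(X)$ above $v$ is unramified in the splitting field, and $v$ is unramified in $K_w$. By Hermite's theorem, only finitely many fields $K_w$ occur. Let $K'$ be their compositum.

**Step 3.** *We sieve with the primes of $K'$.*

Condition on $w$, and let $\theta_1,\dots,\theta_r$ be the roots of $\Phi^w$. Choose integers $a_i$, bounded in terms of $r$, such that the $r!$ elements $\sum_ia_i\theta_{s(i)}$ are distinct as $s$ runs over the permutations. Put
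$$\mathcal R=\prod_s\Big(T-\sum_ia_i\theta_{s(i)}\Big).$$
Let $\Psi$ be a monic irreducible factor of $\mathcal R$ over $K'$. By Step 2 it is absolutely irreducible.

The cover $\mathcal R$, and all monic factors of $\Phi^w$ and $\mathcal R$ over $K'$, have size $\ll d^\ell$. Indeed their coefficients are integral. Under each complex embedding, their roots are bounded by $\exp O(d^\ell)$ on the unit polydisc, so Cauchy's estimates bound the coefficients. In particular these sizes are at most $B$.

From now on, $\mathcal P$ consists of primes of $K'$. Put $\epsilon=1/(4\,r!)$. Except with probability $O(1/B)$, the conclusion of Step 1 holds, together with the following statements.

(a) The discriminant of $\mathcal R$ does not vanish at $x_{n-\ell}$.

(b) If $\Theta$ is $\Psi$ or an absolutely irreducible monic factor of $\Phi^w$ over $K$, then
$$\Big|\operatorname*{avg}_{\mathfrak p}\nu_{\Theta,\mathfrak p}(x_{n-\ell})-1\Big|\le\epsilon.$$

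Statement (a) follows from (0.1). For (b), note that there are at most $r+1$ such covers and that they depend only on $w$. Apply Proposition 7.2 over $K'$ and Markov's inequality to each of them. By Step 1, we have $I(u)=1$ for each.

We show that (a) and (b) exclude $\mathcal E_n$. Suppose that $\mathcal E_n$ holds, and let $t\in O_K$ be a root of $\Phi(T,x_n)=\Phi^w(T,x_{n-\ell})$. By (a) it is a simple root. It is a root of $\Theta(T,x_{n-\ell})$ for some monic $K$-irreducible factor $\Theta$ of $\Phi^w$, and $\Theta$ has degree at least $2$. This factor is absolutely irreducible, since otherwise its conjugate factors would all vanish at $(t,x_{n-\ell})$.

Let $\mathfrak p\in\mathcal P$ be a prime not dividing the discriminant of $\mathcal R(T,x_{n-\ell})$. This excludes only $\ll B^2$ primes, a proportion $o(1)$ of $\mathcal P$. The root $t$ shows that $\nu_{\Theta,\mathfrak p}(x_{n-\ell})\ge1$.

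If moreover $\nu_{\Psi,\mathfrak p}(x_{n-\ell})\ge1$, then Frobenius fixes one of the $r!$ distinct roots of the reduction of $\mathcal R(T,x_{n-\ell})$. It therefore permutes the roots of the reduction of $\Phi(T,x_n)$ trivially, and so $\nu_{\Theta,\mathfrak p}(x_{n-\ell})\ge2$. In either case,
$$\nu_{\Theta,\mathfrak p}(x_{n-\ell})-1\ \ge\ \frac1{r!}\,\nu_{\Psi,\mathfrak p}(x_{n-\ell}).$$
Averaging over $\mathfrak p$ and using (b), we obtain
$$\epsilon\ge\frac{1-\epsilon}{r!}-o(1).$$
This is false for large $n$. Hence $\Pr(\mathcal E_n)\ll1/B$. ∎

**Corollary 7.4.** *Let $Y$ be a projective variety over $K$ of dimension at most $N$, and let $\pi:Y\to\mathbb P^N$ be a $K$-morphism. Almost surely, for all large $n$, we have $x_n\in\pi(Y(K))$ if and only if $F_n=\pi\circ\psi$ for some rational map $\psi$ over $K$.*

*Proof.* If $\pi$ is not dominant, both conditions fail for large $n$ by Lemma 2.1. So assume that $\pi$ is dominant.

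Suppose $F_n=\pi\circ\psi$. Since $x$ is a smooth rational point, there is a valuation of $K(\mathbb P^N)$, trivial on $K$, with centre $x$ and residue field $K$. As $Y$ is proper, $\psi$ specializes along it to a point of $Y(K)$ above $x_n$.

For the converse, choose a primitive element of $K(Y)$ over $K(\mathbb P^N)$ and clear denominators. We obtain a cover $\Phi$ such that, above a dense open subset of $\mathbb P^N$, the variety $Y$ is given by $\Phi=0$. By Lemma 2.1, $x_n$ lies in that open subset for large $n$. If $x_n\in\pi(Y(K))$, then $\Phi(T,x_n)$ has a root in $K$. Theorem 7.3 gives a root of $\Phi(T,F_n(X))$ in $K[X]$, and this root defines $\psi$. ∎

We do not know whether our hypothesis holds when one samples from all morphisms of bounded height.

**Question 7.5.** Let the $f_i$ be uniform among all endomorphisms of $\mathbb P^N$ of degree $d$ with integer coefficients in $[-H,H]$. Given $\rho>0$, is this sequence $\rho$-dispersive for all large $H$?
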